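\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hol}{Hol}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\onab}{\overline{\nabla}}
\newcommand{\hnab}{\widehat{\nabla}}

\begin{document}

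\title{Extrinsic geometry of calibrated submanifolds by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a submanifold $L$ calibrated by a parallel-compliant calibration, a theorem of Karigiannis and Mart\'in-Merch\'an says that the forms defining the ambient $\rG$-structure are parallel for the sum of the tangent and normal connections of $L$, and are annihilated by its second fundamental form. We give a short proof of this theorem, in its full generality, which needs no adapted frames and no reduction of the structure group. We show that reflecting the defining forms in the tangent spaces of $L$ produces forms which are again parallel. Since the reflection changes the sign of the second fundamental form, the theorem follows by adding and subtracting two equations.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:intro}

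Let $(M^n, g)$ be an oriented Riemannian manifold and let $L^k$ be a submanifold. On the bundle $E = TM|_L = TL \oplus NL$, the Levi-Civita connection of $M$ takes the form $\onab = \hnab + B$. Here $\hnab = \nabla \oplus D$ is the sum of the tangent and normal connections, and $B$ is the second fundamental form, regarded as a $1$-form with values in the skew-adjoint endomorphisms of $E$.

Suppose $M$ carries parallel forms $\alpha_0, \ldots, \alpha_N$ with common stabilizer $\rG$, and that $\alpha = \alpha_0$ is a calibration in the sense of Harvey--Lawson~\cite{HL}. Assume that $\rG$ is transitive on calibrated planes, with isotropy group $\rH$. Karigiannis and Mart\'in-Merch\'an~\cite{KM} isolated an algebraic condition on these data, called \emph{compliancy}, which the K\"ahler, special Lagrangian, associative, coassociative, and Cayley calibrations all satisfy. Their main result~\cite[Theorem 3.5]{KM} is that, under this condition, every $\alpha$-calibrated $L$ has
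\begin{equation} \label{eq:intro}
\hnab \alpha_j = 0 \qquad \text{and} \qquad B_u \diamond \alpha_j = 0 \qquad \text{for all $j$ and all $u \in TL$},
\end{equation}
and hence $\hol(\hnab) \subset \frh$ and $B_u \in \frg$. This led them to the notion of an infinitesimally calibrated submanifold, which is discussed further in~\cite{CKM}.

The proof in~\cite{KM}, which is the only earlier proof of the general statement that we know, starts from a reduction of the structure group of $E$ to $\rH$. This supplies local frames adapted both to $L$ and to the $\alpha_j$, and it rests on lifting the tangent planes of $L$ smoothly through $\rG \to \rG/\rH$. The Christoffel symbols in such a frame are then split into blocks using compliancy.

In this paper we dispense with the reduction, the frames, and the Christoffel symbols. Let $\phi$ be the reflection of $E$ which fixes $TL$ and reverses $NL$. Our argument has three steps.
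\begin{enumerate}
\item In a single tangent space, reflecting $\alpha_j$ in all possible calibrated planes gives only \emph{finitely many} forms (Proposition~\ref{prop:finite}).
\item A continuous path in a finite set is constant, so $\phi^* \alpha_j$ is $\onab$-parallel along $L$.
\item Conjugation by $\phi$ turns $\hnab + B$ into $\hnab - B$. Thus $\alpha_j$ is parallel for both connections, which is~\eqref{eq:intro}.
\end{enumerate}
The full proof consists of Proposition~\ref{prop:finite}, the identities~\eqref{eq:plus} and~\eqref{eq:minus}, and the proof of Theorem~\ref{thm:main}. It uses no result from~\cite{KM}. For the five calibrations named above, $\phi^* \alpha_j = \pm \alpha_j$, and the third step alone suffices.

The reflection itself is not new. It appears in~\cite[Section 2.2]{KM} as a pointwise test for compliancy. In particular, the first line of our proof of Proposition~\ref{prop:finite} is the easy direction of~\cite[Theorem 2.14]{KM}, and our third step is a differential counterpart of the parity argument in~\cite[Proposition 2.10]{KM}. Encoding a subbundle by its reflection, whose derivative records the second fundamental form, is the Cartan embedding familiar from harmonic map theory~\cite{U, BR}. The decomposition $\hnab + B$ and the grading by the reflection are also used by Jentsch~\cite{J} to study parallel submanifolds. Our contribution is the finiteness argument of the first two steps, which allows the reflection to replace the adapted frames.

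\textbf{Notation and conventions.} For an endomorphism $X$ and an $m$-form $\beta$, we write
$$ (X \diamond \beta)(v_1, \ldots, v_m) = \sum_{i=1}^m \beta(v_1, \ldots, X v_i, \ldots, v_m) = \frac{d}{dt}\Big|_{t=0} \big( (e^{tX})^* \beta \big)(v_1, \ldots, v_m). $$
Pullbacks compose as $(PQ)^* = Q^* P^*$. A form on $M$ is regarded along $L$ as a section of $\Lambda^{\bullet} E^*$, so it may be evaluated on normal vectors. From Lie theory we need only the following textbook fact: a closed subgroup $\rG \subset \SO(n)$ is a Lie group with finitely many components, whose Lie algebra is $\frg = \{ X : e^{tX} \in \rG \text{ for all } t \}$ and whose identity component $\rG^0$ is generated by $\exp(\frg)$. Numbered references to~\cite{KM} follow the arXiv version.

\section{Calibrated planes and their reflections} \label{sec:linear}

This section takes place in a fixed oriented Euclidean vector space $V$. We recall the definition of compliancy and then extract the one consequence of it that we need.

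\subsection{Compliant calibrations} \label{sec:compliant}

A $k$-form $\alpha$ on $V$ is a \emph{calibration} if $\alpha|_W \leq \vol_W$ for each oriented $k$-plane $W$, and equality is attained. The planes attaining equality are \emph{calibrated}, and they form the set $\Gr_\alpha$. Fix forms $\alpha_0, \ldots, \alpha_N$ of arbitrary degrees, with $\alpha = \alpha_0$ a calibration. For $W \in \Gr_\alpha$, put
$$ \rG = \{ P \in \SO(V) : P^* \alpha_j = \alpha_j \text{ for all $j$} \}, \qquad \rH = \{ P \in \rG : P(W) = W \}. $$
The Lie algebras of these groups are
$$ \frg = \{ X \in \so(V) : X \diamond \alpha_j = 0 \text{ for all $j$} \}, \qquad \frh = \frg \cap (\Lambda^2 W \oplus \Lambda^2 W^\perp). $$
Here $\Lambda^2 W \oplus \Lambda^2 W^\perp$ is the space of elements of $\so(V)$ that preserve $W$ and $W^\perp$. Its orthogonal complement $W \otimes W^\perp$ consists of those that map each of $W$, $W^\perp$ into the other.

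\begin{defn}[{\cite[Definition 2.7]{KM}}] \label{defn:compliant}
The calibration $\alpha$ is \emph{compliant} if $\rG$ acts transitively on $\Gr_\alpha$ and, for some $W \in \Gr_\alpha$, the orthogonal complement of $\frh$ in $\frg$ equals $\frg \cap (W \otimes W^\perp)$.
\end{defn}

Transitivity is a standing assumption in~\cite{KM}, and we have simply included it in the definition.

\subsection{Reflections of the defining forms} \label{sec:finite}

For a subspace $W \subset V$, let $\phi_W = \Id_W \oplus (-\Id_{W^\perp})$ be the reflection in $W$.

\begin{prop} \label{prop:finite}
Let $\alpha$ be compliant. Then for each $j$, the set $\{ \phi_{W}^* \alpha_j : W \in \Gr_\alpha \}$ is finite.
\end{prop}
\begin{proof}
Take $W$ as in Definition~\ref{defn:compliant} and write $\phi = \phi_W$. Conjugation by $\phi$ is $+1$ on $\frh$ and $-1$ on $\frg \cap (W \otimes W^\perp)$, and these two spaces span $\frg$, so $\phi \frg \phi = \frg$. Hence for $X \in \frg$ we have
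$$ (e^X)^* \phi^* \alpha_j = \phi^* (e^{\phi X \phi})^* \alpha_j = \phi^* \alpha_j. $$
Thus $\rG^0$ fixes $\phi^* \alpha_j$. As $\rG^0$ has finite index in $\rG$, the $\rG$-orbit of $\phi^* \alpha_j$ is finite. This orbit is the set in question, because the calibrated planes are the $P^{-1} W$ with $P \in \rG$, and
\begin{equation} \label{eq:equivariance}
\phi_{P^{-1} W}^* \, \alpha_j = (P^{-1} \phi P)^* \alpha_j = P^* (\phi^* \alpha_j). \qedhere
\end{equation}
\end{proof}

\begin{rmk}
The set can have more than one element. The form $\alpha = dx^{123} + dx^{456}$ on $\R^7$ is a compliant calibration with exactly two calibrated planes~\cite[Example 2.15]{KM}, and its reflections in them are $\pm (dx^{123} - dx^{456})$.
\end{rmk}

\section{Extrinsic geometry and the tangent reflection} \label{sec:extrinsic}

We first record how the reflection acts on the extrinsic data of an arbitrary submanifold. We then prove the theorem, and finally specialize to the standard calibrations.

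\subsection{The reflection along a Riemannian immersion} \label{sec:immersion}

Let $L$ be any immersed submanifold of $(M, g)$, with second fundamental form $A$, and write $A_u v = A(u, v)$. With respect to $E = TL \oplus NL$, the Gauss and Weingarten formulas say that $\onab_u = \hnab_u + B_u$, where
$$ \hnab_u = \begin{pmatrix} \nabla_u & 0 \\ 0 & D_u \end{pmatrix}, \qquad B_u = \begin{pmatrix} 0 & -A_u^* \\ A_u & 0 \end{pmatrix}. \qquad \text{We also set} \qquad \phi = \begin{pmatrix} \Id & 0 \\ 0 & -\Id \end{pmatrix}. $$
For any section $\beta$ of $\Lambda^m E^*$, the Leibniz rule gives
\begin{equation} \label{eq:plus}
\onab_u \beta = \hnab_u \beta - B_u \diamond \beta.
\end{equation}
The reflection $\phi$ commutes with $\hnab_u$ and anticommutes with $B_u$. Therefore, on forms, $\phi^*$ commutes with $\hnab_u$ and anticommutes with $B_u \diamond$. Replacing $\beta$ by $\phi^* \beta$ in~\eqref{eq:plus}, we obtain
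\begin{equation} \label{eq:minus}
\onab_u (\phi^* \beta) = \phi^* \big( \hnab_u \beta + B_u \diamond \beta \big).
\end{equation}

\subsection{The main theorem: a proof without frames} \label{sec:main}

Let $\alpha = \alpha_0, \ldots, \alpha_N$ be forms on the oriented Riemannian manifold $(M, g)$. As in~\cite[Definitions 3.2 and 3.3]{KM}, the calibration $\alpha$ is \emph{parallel-compliant} if $\onab \alpha_j = 0$ for all $j$ and Definition~\ref{defn:compliant} holds in each tangent space. An oriented submanifold $L$ is \emph{$\alpha$-calibrated} if all its tangent spaces are calibrated. For $x \in L$, we denote by $\rG_x, \rH_x, \frg_x, \frh_x$ the objects of Section~\ref{sec:compliant} for $V = T_x M$ and $W = T_x L$.

\begin{thm}[{Karigiannis--Mart\'in-Merch\'an~\cite[Theorem 3.5]{KM}}] \label{thm:main}
Suppose that $\alpha$ is parallel-compliant and that $L$ is $\alpha$-calibrated. Then for every $x \in L$ and $u \in T_x L$,
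\begin{equation} \label{eq:main}
\hnab_u \alpha_j = 0 \qquad \text{and} \qquad B_u \diamond \alpha_j = 0 \qquad (0 \leq j \leq N).
\end{equation}
Moreover, $B_u \in \frg_x$ and $\Hol_x(\hnab) \subset \rH_x$. In particular, $\Hol^0_x(\hnab) \subset \rH_x$ and $\hol_x(\hnab) \subset \frh_x$.
\end{thm}
\begin{proof}
Choose a curve $\gamma$ in $L$ with $\gamma(0) = x$ and $\gamma'(0) = u$, and let $\tau_t \colon T_x M \to T_{\gamma(t)} M$ be $\onab$-parallel transport along it. Since $\tau_t$ preserves the metric and all the $\alpha_j$, the plane $W_t = \tau_t^{-1}(T_{\gamma(t)} L) \subset T_x M$ is calibrated, and
$$ \tau_t^* (\phi^* \alpha_j) = \phi_{W_t}^* (\alpha_j|_x). $$
The left side is smooth in $t$, and its derivative at $t = 0$ is $\onab_u (\phi^* \alpha_j)$. The right side takes only finitely many values by Proposition~\ref{prop:finite}. Hence both sides are constant, and $\onab_u (\phi^* \alpha_j) = 0$. As $\onab_u \alpha_j = 0$ too, equations~\eqref{eq:plus} and~\eqref{eq:minus} become
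$$ \hnab_u \alpha_j - B_u \diamond \alpha_j = 0, \qquad \hnab_u \alpha_j + B_u \diamond \alpha_j = 0. $$
Their sum and difference give~\eqref{eq:main}.

The endomorphism $B_u$ is skew-adjoint and annihilates each $\alpha_j$, so it lies in $\frg_x$. Parallel transport for $\hnab$ around any loop at $x$ preserves the metric, the orientation, the subspace $T_x L$, and each $\alpha_j$, so it lies in $\rH_x$.
\end{proof}

\begin{rmk}
Equations~\eqref{eq:plus} and~\eqref{eq:minus} also give a converse to the last step. For any submanifold $L$ and any parallel form $\beta$ on $M$, we have $\hnab \beta = 0$ and $B \diamond \beta = 0$ if and only if $\phi^* \beta$ is $\onab$-parallel along $L$. So~\eqref{eq:main} says exactly that the reflected forms are parallel.
\end{rmk}

\begin{rmk}
The adapted frames with which the proof in~\cite{KM} begins are now a consequence of the theorem. Take oriented orthonormal bases of $T_x L$ and $N_x L$, and extend them by $\hnab$-parallel transport along the rays of a chart of $L$ centred at $x$. The resulting smooth frame respects $TL \oplus NL$, and by~\eqref{eq:main} every $\alpha_j$ has constant coefficients in it.
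\end{rmk}

\subsection{The proof in the standard examples} \label{sec:examples}

For the standard calibrations, the reflected forms can be read off directly. On a model calibrated plane $W$, the reflection multiplies a coordinate monomial by $(-1)^q$, where $q$ is its number of normal factors. Applying this to the models in~\cite[Sections 2.1 and 2.3]{KM} gives Table~\ref{table:signs}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|} \hline
Calibration & $\rG$ & Forms $\alpha_j$ & Reflected forms $\phi_W^* \alpha_j$ \\ \hline
K\"ahler & $\mathrm{U}(m)$ & $\frac{1}{p!} \omega^p, \ \omega$ & $\frac{1}{p!} \omega^p, \ \omega$ \\ \hline
special Lagrangian & $\mathrm{SU}(m)$ & $\real \Upsilon, \ \imag \Upsilon, \ \omega$ & $\real \Upsilon, \ -\imag \Upsilon, \ -\omega$ \\ \hline
associative & $\mathrm{G}_2$ & $\varphi$ & $\varphi$ \\ \hline
coassociative & $\mathrm{G}_2$ & $\psi$ & $\psi$ \\ \hline
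Cayley & $\mathrm{Spin}(7)$ & $\Phi$ & $\Phi$ \\ \hline
\end{tabular}
\caption{The defining forms and their reflections in a calibrated plane.} \label{table:signs}
\end{table}

By~\eqref{eq:equivariance}, the same signs hold for every calibrated plane. Thus along a calibrated submanifold we have $\phi^* \alpha_j = \pm \alpha_j$ with a constant sign, and this form is visibly parallel. In these five cases neither the finiteness argument nor the curve $\gamma$ is needed, and~\eqref{eq:main} is immediate from~\eqref{eq:plus} and~\eqref{eq:minus}.

\end{document}
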